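\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Avg}{\mathrm{Avg}}
\newcommand{\CIS}{\mathrm{CIS}}

\title{Sequential Pricing Mechanisms\\ with Wealth Effects and Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{FKNR} prove that, with quasi-linear preferences and unlimited transfers, their Price-Accept-and-Choose (PA\&C) mechanism is efficient and pays every player her marginal contribution. We remove both hypotheses without changing the mechanism. The conclusion holds under arbitrary wealth effects. Under generic hard budgets, equilibria are weakly efficient, and every player who does not exhaust her budget obtains exactly her marginal contribution. The accompanying bidding stage is more fragile: with wealth effects it may have no pure equilibrium. We repair it by auctioning positions from last to first and sealing losing bids. This fully implements the ordinal Shapley value, on every equilibrium path and for any number of players. Finally, a fee for opting out of proposed prices yields every convex combination of the Shapley and Center of the Imputation Set values, which answers a question of the same authors.
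\end{abstract}

\section{Introduction}

Under quasi-linear preferences, a group can decide what to do separately from how to share the gains. This separation disappears when the stakes are large relative to wealth. The compensation that a person requires then depends on how rich she is, and so does the efficient alternative. We ask whether simple pricing mechanisms still work in such problems.

Our starting point is the Price-Accept-and-Choose (PA\&C) mechanism of \citet{FKNR}, henceforth FKNR. Players quote prices for the alternatives one after another, each may cancel the earlier quotes, and the last one chooses. FKNR's main theorem says that the outcome is efficient and that each player earns her marginal contribution to those who follow her. Their analysis assumes quasi-linearity and unlimited transfers. They expect wealth effects or budgets to destroy the characterization of payoffs, and possibly efficiency as well.

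As an illustration, suppose that Anna and Bruno own a farm. Selling it is worth $3/2$ units of money to Anna. Bruno has wealth $1$ and regards keeping the farm as equivalent to doubling his wealth. If Anna moves first, she offers Bruno $1$ for a sale, and the farm is sold. She does so because Bruno's right to reject fixes his utility, so that she keeps whatever is left. This reasoning makes no use of quasi-linearity. Now suppose that an auction for the order of play has first paid Bruno one unit. He then requires $2$, and the farm is kept. Thus bids do more than redistribute: they change the problem that is solved afterwards.

Our first result turns the reasoning about Anna into a theorem for any number of players. Theorem~\ref{thm:PAC} identifies the equilibrium outcomes of PA\&C for preferences that need not be separable, concave or smooth in money. It also allows hard budgets that the designer does not know. The only exception arises when a budget exactly equals the cost of compensating later players for some alternative. We show that this exception cannot be removed.

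The second result concerns the order of play. FKNR auction the positions from first to last and obtain the Shapley value. With wealth effects, the winner of the first position can profit from redistributing money among those she will later have to compensate. We give a three-player problem in which this destroys every pure equilibrium. The remedy is to run the auction backwards. A winner then pays only players who will move before her, and their wealth has no effect on her payoff. Theorem~\ref{thm:bid} shows that, with sealed losing bids, this mechanism implements exactly the ordinal Shapley value of \citet{PW06}. It uses as many rounds and bids as FKNR's procedure.

The third result addresses FKNR's question whether opt-out rights can generate the values between the Shapley value and the Center of the Imputation Set (CIS) value. Theorem~\ref{thm:fee} obtains the whole segment by varying an exit fee, and also obtains the consensus value. Efficiency again survives wealth effects.

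After a review of the literature, Section~\ref{sec:model} sets out the model. Section~\ref{sec:PAC} treats PA\&C, Section~\ref{sec:Shapley} bidding, and Section~\ref{sec:fee} exit fees. Section~\ref{sec:conclusion} concludes.

\subsection{Literature Review}

PA\&C builds on the Price-and-Choose (P\&C) mechanism of \citet{EN}. They treat many players with quasi-linear utilities and, in Section~6 of the arXiv version, two players with additively separable utilities. Our Theorem~\ref{thm:fee} covers P\&C with many players and non-separable utilities. Theorem~\ref{thm:PAC} contains FKNR's Theorem~1, and its proof uses their offers that subsidize a single alternative. Theorem~\ref{thm:bid} is the counterpart of their Theorem~4. Like these papers, and unlike \citet{MR}, we study specific simple mechanisms.

Auctioning a role in a division procedure goes back at least to \citet{Crawford} and \citet{Demange}. The auction by net bids is due to \citet{PW01}, and so is the method of proving that net bids vanish and that players are indifferent about who wins. \citet{PW06} define the ordinal Shapley value for exchange economies, prove its existence, and characterize it by dividends. \citet{PS22} study a different ordinal extension. In exchange economies, the ordinal Shapley value is implemented by \citet{PW05} for at most three agents and by \citet{Samejima} for three or more. We therefore claim neither the solution concept nor its implementability as such. What we show is that PA\&C and the net-bid auction implement it in social choice problems once the auction is reversed, whereas FKNR's procedure fails.

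For transferable utility (TU) games, compromises between marginalism and equal sharing are implemented by \citet{JW} and \citet{BFJ}. In Section~\ref{sec:fee}, the compromise comes instead from a fee in a deterministic pricing stage that also selects the alternative.

\section{The Model}\label{sec:model}

\paragraph{Primitives.}
There are players $N=\{1,\dots,n\}$ and alternatives $\A=\{a_1,\dots,a_m\}$, with $n,m\ge2$. An \emph{allocation} is a pair $(a,t)\in\A\times\R^n$ with $\sum_i t_i=0$. It gives player $i$ the payoff $u_i(a,t_i)$. Player $i$ has a budget $w_i\in(0,\infty]$. For every $a$, the function $u_i(a,\cdot)$ is finite, continuous, strictly increasing and unbounded above on $(-w_i,\infty)$, and equals $-\infty$ below $-w_i$. Each player is of one of two kinds.
\begin{itemize}
\item Player $i$ is \emph{classical} if $u_i(a,t)\to-\infty$ as $t\downarrow-w_i$, for every $a$. If $w_i$ is finite, we set $u_i(a,-w_i)=-\infty$.
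\item Player $i$ has a \emph{hard budget} if $w_i<\infty$ and every $u_i(a,\cdot)$ is finite and continuous on $[-w_i,\infty)$.
\end{itemize}
The \emph{quasi-linear case} is $u_i(a,t)=u_i(a)+t$ with $w_i=\infty$. These utilities are classical, as are $u_i(a)+\log(w_i+t)$. Utilities and budgets are common knowledge among the players.

The \emph{expenditure function} is $e_i(a,y_i)=\min\{t: u_i(a,t)\ge y_i\}$, for $y_i\in\R$. It satisfies
\begin{equation}\label{eq:e}
u_i(a,t)\ge y_i\iff t\ge e_i(a,y_i),\qquad t>e_i(a,y_i)\implies u_i(a,t)>y_i .
\end{equation}
For a classical player, $e_i(a,\cdot)$ is a continuous increasing bijection from $\R$ onto $(-w_i,\infty)$. Each $y\in\R^n$ defines a TU game
\[
c_y(S)=\min_{a\in\A}\sum_{i\in S}e_i(a,y_i),\qquad S\subseteq N,
\]
the money that $S$ needs to reach the payoffs $y$ when it picks the alternative. We write $y(S)=\sum_{i\in S}y_i$. In the quasi-linear case $c_y(S)=y(S)-v(S)$, where $v(S)=\max_a\sum_{i\in S}u_i(a)$ is FKNR's game.

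\paragraph{Efficiency.}
An allocation is \emph{efficient} if no allocation Pareto dominates it. It is \emph{weakly efficient} if no allocation is strictly better for everyone.

\paragraph{Marginal Contribution.}
Set $D_{n+1}=0$ and define, for $i=n,\dots,1$,
\begin{equation}\label{eq:x}
x_i^*=\max_{a\in\A}u_i\bigl(a,-D_{i+1}(a)\bigr),\qquad D_i(a)=D_{i+1}(a)+e_i(a,x_i^*).
\end{equation}
Here $D_{i+1}(a)$ is the cost of compensating the followers of $i$ for alternative $a$. The \emph{marginal contribution} $x_i^*$ is the most that $i$ can obtain while bearing this cost. In the quasi-linear case $x_i^*=v(\{i,\dots,n\})-v(\{i+1,\dots,n\})$, as in FKNR. Let $\M$ be the set of allocations that give every player $i$ at least $x_i^*$.

\begin{lemma}\label{lem:M}
\begin{enumerate}[label=\roman*)]
\item For every $i$, $x_i^*$ is finite and $\min_aD_i(a)=0$.
\item $\M$ consists of the pairs $(a,t)$ with $D_1(a)=0$ and $t_i=e_i(a,x_i^*)$ for all $i$. At each of them, player $i$ obtains exactly $x_i^*$ unless $t_i=-w_i$.
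\item The allocations in $\M$ are weakly efficient. They are efficient if $\M$ is a singleton, or if none of them exhausts a budget.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\min_aD_{i+1}(a)=0$, then $x_i^*$ is finite. By \eqref{eq:e}, $D_i(a)\le0$ at a maximizer in \eqref{eq:x}, while $D_i(a)<0$ would imply $u_i(a,-D_{i+1}(a))>x_i^*$. This proves (i) by downward induction.

If $(a,t)\in\M$, then $t_i\ge e_i(a,x_i^*)$ for all $i$. Hence $0=\sum_it_i\ge D_1(a)\ge0$, and all these inequalities are equalities. The converse is immediate. If $e_i(a,x_i^*)>-w_i$, continuity shows that this transfer gives exactly $x_i^*$. This proves (ii).

An allocation that Pareto dominates a member of $\M$ belongs to $\M$. Throughout $\M$, player 1 receives the transfer $-D_2(a)$, so her payoff is $x_1^*$. Under either condition in (iii), all payoffs are constant on $\M$. This proves (iii).
\end{proof}

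\paragraph{Subgame-Perfect Implementation.}
As in FKNR, we consider subgame-perfect equilibria (SPE) in pure strategies. A mechanism \emph{implements} a set of allocations if this is exactly its set of SPE outcomes. Lotteries arise only from ties in auctions, and are evaluated by expected utility.

\section{Price, Accept and Choose}\label{sec:PAC}

Let $P=\{p\in\R^{\A}:\sum_ap(a)=0\}$. In PA\&C all moves are public, and each player moves once.
\begin{enumerate}[label=\roman*)]
\item Player 1 announces $p_1\in P$.
\item In turn, each player $i=2,\dots,n-1$ accepts or rejects, and announces $p_i\in P$.
\item Player $n$ accepts or rejects, and picks $a\in\A$.
\end{enumerate}
Player $i+1$ pays $p_i(a)$ to player $i$ if all players after $i$ have accepted, and pays her nothing otherwise. With the convention $p_0=0$, the net transfers satisfy
\begin{equation}\label{eq:tail}
\sum_{j\ge i}t_j=\begin{cases}-p_{i-1}(a)&\text{if none of $i,\dots,n$ rejects,}\\ 0&\text{otherwise.}\end{cases}
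\end{equation}

\subsection{Equilibrium Outcomes}

We call the budgets \emph{generic} if $w_i\ne D_{i+1}(a)$ for every $a$ and every player $i$ with a hard budget. The function $D_{i+1}$ depends only on the followers of $i$. Given their characteristics, genericity therefore excludes at most $m-1$ values of $w_i$. It is no restriction when all players are classical.

\begin{thm}\label{thm:PAC}
The following hold for PA\&C with any number $n\ge2$ of players.
\begin{enumerate}[label=\roman*)]
\item Every allocation in $\M$ is an SPE outcome.
\item If budgets are generic, every SPE outcome belongs to $\M$. Thus it is weakly efficient, and every player $i$ who does not pay her entire budget obtains exactly $x_i^*$.
\item If all players are classical, PA\&C implements the set of allocations with payoff vector $x^*$, all of which are efficient.
\end{enumerate}
\end{thm}

\begin{proof}
For $\hat a\in\A$ and $s\ge0$, let $p[\hat a,s]\in P$ have price $-s$ at $\hat a$ and $s/(m-1)$ elsewhere. We repeatedly use a consequence of \eqref{eq:e}: if $(a,t)$ gives each $j>i$ at least $x_j^*$, then
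\begin{equation}\label{eq:residual}
t_i\le\sum_{j\ge i}t_j-D_{i+1}(a).
\end{equation}

\textbf{Claim 1:} Suppose that budgets are generic. In any SPE, at any history where $i$ moves, continuation play has two properties.
\begin{itemize}
\item[($A_i$)] Each $j\ge i$ obtains at least $x_j^*$.
\item[($B_i$)] If $p_{i-1}=p[\hat a,s]$ with $s>D_i(\hat a)$, then none of $i,\dots,n$ rejects and $\hat a$ is chosen.
\end{itemize}

We use downward induction on $i$. For any $\hat a$, any $\varepsilon>0$ and either $q\in\{0,p_{i-1}\}$, player $i$ can secure
\begin{equation}\label{eq:secure}
u_i\bigl(\hat a,\,-q(\hat a)-D_{i+1}(\hat a)-\varepsilon\bigr).
\end{equation}
She selects $q$ by rejecting or accepting. If $i=n$, she then picks $\hat a$. If $i<n$, she announces $p[\hat a,D_{i+1}(\hat a)+\varepsilon]$, and ($B_{i+1}$) applies.

Take $q=0$ and let $\hat a$ attain the maximum in \eqref{eq:x}. Since $x_i^*$ is finite, $D_{i+1}(\hat a)\le w_i$. The inequality is strict, by definition for a classical player and by genericity otherwise. So \eqref{eq:secure} tends to $x_i^*$ as $\varepsilon\downarrow0$. Together with ($A_{i+1}$), this gives ($A_i$).

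Now let $q=p_{i-1}=p[\hat a,s]$ with $s>D_i(\hat a)$. For small $\varepsilon$, the transfer in \eqref{eq:secure} exceeds $e_i(\hat a,x_i^*)$, so player $i$ obtains more than $x_i^*$. If one of $i,\dots,n$ rejected, or if another alternative were chosen, \eqref{eq:tail} would give $\sum_{j\ge i}t_j\le0$. By \eqref{eq:residual} and \eqref{eq:x}, she would then obtain at most $x_i^*$. This proves ($B_i$).

\textbf{Claim 2:} For arbitrary budgets, every $(a^*,t^*)\in\M$ is an SPE outcome.

Define
\[
U_i(a,p)=u_i\bigl(a,\max\{-p(a),0\}-D_{i+1}(a)\bigr).
\]
Along any history, define targets recursively. Put $\hat a_0=a^*$. Let $\hat a_i=\hat a_{i-1}$ if this alternative maximizes $U_i(\cdot,p_{i-1})$, and let $\hat a_i$ be the maximizer of lowest index otherwise. Player $i\ge2$ accepts if and only if $p_{i-1}(\hat a_i)\le0$. Player $i<n$ announces $p[\hat a_i,D_{i+1}(\hat a_i)]$, and player $n$ picks $\hat a_n$.

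If player $i<n$ conforms, then for all $a\ne\hat a_i$,
\[
U_{i+1}(\hat a_i,p_i)=u_{i+1}\bigl(\hat a_i,e_{i+1}(\hat a_i,x_{i+1}^*)\bigr)\ge x_{i+1}^*\ge U_{i+1}(a,p_i).
\]
Hence player $i+1$ keeps the target and accepts, and so do all later players. It follows that, at every history where she moves, player $i$ obtains $\max_aU_i(a,p_{i-1})\ge x_i^*$ by conforming.

In particular, each $j>i$ obtains at least $x_j^*$ even after a deviation by $i$. By \eqref{eq:tail} and \eqref{eq:residual}, a deviation that leads to $a$ gives $i$ at most $U_i(a,p_{i-1})$. The strategies therefore form an SPE. Since $U_1(a^*,0)=x_1^*$, we have $\hat a_1=a^*$. The outcome selects $a^*$ and lies in $\M$, so it is $(a^*,t^*)$.

Claim 2 is part (i). Property ($A_1$) and Lemma~\ref{lem:M} give part (ii). Part (iii) follows because a classical player never exhausts her budget in $\M$.
\end{proof}

In the quasi-linear case $D_1(a)=v(N)-\sum_iu_i(a)$, and part (iii) is FKNR's Theorem~1. For the auctions below, we need a version in which payments precede the mechanism.

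\begin{cor}\label{cor:tau}
Let all players be classical. Suppose that they play PA\&C in some order, starting from balances $\tau_i>-w_i$ that sum to zero. Let $F_i$ be the set of followers of $i$. The SPE outcomes are the allocations whose payoff vector is the unique solution $y$ of
\begin{equation}\label{eq:tau}
\tau_i=c_y(F_i\cup\{i\})-c_y(F_i)\qquad\text{for all }i\in N.
\end{equation}
The payoff $y_i$ depends only on $\tau_i$ and on the order and balances of the players in $F_i$. It is continuous and strictly increasing in $\tau_i$.
\end{cor}

\begin{proof}
The utility $u_i(a,\tau_i+\cdot)$ is classical, with expenditure function $e_i-\tau_i$. By Theorem~\ref{thm:PAC} and Lemma~\ref{lem:M}(i), the SPE payoffs satisfy $c_y(S)=\tau(S)$ for each final segment $S$ of the order. This is \eqref{eq:tau}. The other statements follow by solving these equations from the last player backwards, since $c_y(S)$ is continuous and strictly increasing in $y_i$ for $i\in S$.
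\end{proof}

\subsection{Non-Generic Budgets}

A player who can only just compensate her followers cannot make them strictly prefer her offer. Her bargaining power then depends on how they break ties, and this can sustain waste.

\begin{prop}\label{prop:knife}
With non-generic budgets, an SPE outcome of PA\&C need not be weakly efficient.
\end{prop}

\begin{proof}
Let $u_i(a,t)=u_i(a)+t$ on affordable transfers, with valuations over $(a_1,a_2,a_3)$
\[
u_1=(0,-2,1),\qquad u_2=(0,3,0),\qquad u_3=(1,0,1).
\]
Let $w_2=1$ be a hard budget and $w_1=w_3=\infty$. Then $D_3=(0,1,0)$ and $x^*=(-1,2,1)$.

After any $p_1\ne0$, use the strategies of Claim 2. They give player 1 at most $-1$. After $p_1=0$, let player 3 best respond, rejecting and picking $a_1$ whenever this is optimal. She then picks $a_2$ only if she is paid more than $1$, which player 2 cannot afford, and she never makes a positive payment. So it is optimal for player 2 to accept and announce $p_2=0$. Player 1 obtains $0$, so $p_1=0$ is optimal. The outcome is $a_1$ with no transfers. Everyone strictly prefers $a_3$ with transfers $(-\frac23,\frac13,\frac13)$.
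\end{proof}

\section{Relationship with the Shapley Value}\label{sec:Shapley}

In this section all players are classical. Some such restriction is needed for a symmetric ex-post solution. Suppose that each of two players values her own alternative at $1$ and the other's at $0$, has utility linear in money, and has a hard budget of $1/4$. Every affordable allocation then gives one player at least $3/4$ and the other at most $1/4$.

\subsection{The Ordinal Shapley Value}

For a TU game $c$ on $S$, the value $\phi_i(S,c)$ of \citet{Shapley} is the expectation of $c(F_i\cup\{i\})-c(F_i)$ under a uniformly random order of $S$.

\begin{definition}\label{def:OSV}
An \emph{ordinal Shapley payoff} is a vector $y\in\R^n$ with $\phi(N,c_y)=0$. The \emph{ordinal Shapley value} is the set of allocations whose payoff vectors have this property.
\end{definition}

The condition says that each player's share of the cost of providing $y$ equals her initial balance, which is zero. It implies $c_y(N)=0$, so allocations with payoffs $y$ exist and are efficient. These allocations depend only on ordinal preferences. In the quasi-linear case the condition reads $y=\phi(N,v)$.

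This is the solution of \citet{PW06}, with money as the reference good. Their recursive definition, applied to a coalition $S$ with balances $\tau$, asks for $c_y(S)=\tau(S)$ and for concessions $\kappa_i^j$ with two properties. First, $y_{S\setminus\{i\}}$ is a solution for $S\setminus\{i\}$ with balances $\tau_j+\kappa_i^j$. Second, $\sum_{j\ne i}(\kappa_j^i-\kappa_i^j)=0$. This is equivalent to $\phi(S,c_y)=\tau$. Indeed, by induction the first property means $\kappa_i^j=\phi_j(S\setminus\{i\},c_y)-\tau_j$, and the sum in the second then equals $|S|(\phi_i(S,c_y)-\tau_i)$.

We need existence also after some positions have been filled. For $S\subsetneq N$ and $j\in R=N\setminus S$, put
\[
\mu_j^S(y)=c_y(S\cup\{j\})-c_y(S).
\]
Let $\psi_j^S(y)$ be the Shapley value of $j$ in the game $T\mapsto c_y(S\cup T)-c_y(S)$ on $R$. Then
\begin{equation}\label{eq:psi}
\sum_{j\in R}\psi_j^S(y)=c_y(N)-c_y(S),\qquad
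|R|\,\psi_i^S(y)=\mu_i^S(y)+\sum_{j\in R\setminus\{i\}}\psi_i^{S\cup\{j\}}(y).
\end{equation}
The second identity follows by conditioning on the last player in the order of $R$.

\begin{lemma}\label{lem:exist}
The numbers $\mu_j^S(y)$ and $\psi_j^S(y)$ always exceed $-w_j$. For any $y_S$ and any balances $\tau_j>-w_j$, $j\in R$, there is $y_R$ such that $\psi_j^S(y)=\tau_j$ for all $j\in R$. In particular, an ordinal Shapley payoff exists.
\end{lemma}

\begin{proof}
Adding $j$ to a coalition raises its cost by an amount between $\min_ae_j(a,y_j)$ and $\max_ae_j(a,y_j)$. The same bounds hold for the average $\psi_j^S(y)$, which proves the first assertion.

Let $I_j=[\min_au_j(a,\tau_j),\max_au_j(a,\tau_j)]$. The bounds give $\psi_j^S(y)\le\tau_j$ when $y_j$ is the left endpoint of $I_j$, and $\psi_j^S(y)\ge\tau_j$ when it is the right endpoint. Map $\prod_{j\in R}I_j$ to itself by sending the $j$th coordinate to the projection of $y_j+\tau_j-\psi_j^S(y)$ on $I_j$. Brouwer's theorem gives a fixed point. By the endpoint inequalities, it solves the equations.
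\end{proof}

\begin{example}
The ordinal Shapley payoff need not be unique. With two alternatives and three players, let $u_i(a_2,t)=t$ for all $i$, $u_1(a_1,t)=t+6$, and $u_j(a_1,t)=(t-12)/7$ for $j=2,3$. Take $y=(2s,-s,-s)$ with $1\le s\le3/2$. The costs of $\{1\}$, $\{j\}$, $\{1,j\}$, $\{2,3\}$ and $N$ are $2s-6$, $-s$, $6-5s$, $-2s$ and $0$. Hence $\phi(N,c_y)=0$ for every such $s$.
\end{example}

\subsection{Bidding from the Last Position}

The \emph{Reverse Bid-PA\&C mechanism} has two stages.
\begin{itemize}
\item[] \textbf{First Stage.} Initially all balances are zero, and the set $R$ of unplaced players is $N$. The following round is repeated while $|R|\ge2$.
\begin{enumerate}[label=\roman*)]
\item Simultaneously, each $i\in R$ offers a real payment $b_i^j$ to each $j\in R\setminus\{i\}$. Her offers must be \emph{admissible}: carrying them out must leave each player $k$ with a balance above $-w_k$.\footnote{Zero offers are always admissible. The restriction is vacuous when all budgets are infinite. It is the only place where the designer uses knowledge of budgets.}
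\item The net bid of $i$ is $B_i=\sum_{j\in R\setminus\{i\}}(b_i^j-b_j^i)$. A winner is drawn uniformly from the players with the highest net bid.
\item The winner pays her offers, takes the \emph{last} vacant position and leaves $R$. Her name and offers are announced. Losing offers remain sealed.
\end{enumerate}
\item[] \textbf{Second Stage.} The remaining player takes the first position. All offers are disclosed, and PA\&C is played from the resulting order and balances.
\end{itemize}

By Corollary~\ref{cor:tau}, a player's payoff is settled as soon as she wins a round. It is continuous and strictly decreasing in her total payment, and it does not depend on how that payment is divided.

\begin{thm}\label{thm:bid}
For any $n\ge2$ classical players, Reverse Bid-PA\&C implements the ordinal Shapley value. More precisely:
\begin{enumerate}[label=\roman*)]
\item In each SPE, all equilibrium paths give the same payoff vector, and it is an ordinal Shapley payoff.
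\item Each allocation in the ordinal Shapley value is selected on every path of some SPE. This SPE can be chosen to remain subgame perfect if all offers are disclosed after every round.
\end{enumerate}
\end{thm}

\begin{proof}
Steps 1--3 prove part (i), and Steps 4--5 prove part (ii). In any SPE, second-stage payoffs are given by Corollary~\ref{cor:tau} after every history.

Fix an SPE and a round that it reaches with positive probability. Let $W\subseteq R$ be the set of highest net bidders. For $i\in R$ and $k\in W$, let $V_i^k$ be the expected payoff of $i$ when $k$ wins. Let $V_i$ be the average of $V_i^k$ over $k\in W$. Admissibility is an open condition, so small changes in offers are allowed.

\textbf{Step 1: $V_i^k=V_i$ for all $i\in R$ and $k\in W$.}
If $k\ne i$, player $i$ can make $k$ the sole winner by lowering $b_i^k$ slightly. During the first stage, the others cannot distinguish this from an equilibrium victory of $k$. Player $i$ can go on bidding as she would after that victory, and so obtain $V_i^k$. If $k=i$, she becomes the sole winner by raising one offer by $\varepsilon$, and her payoff tends to $V_i^i$ as $\varepsilon\downarrow0$. Thus $V_i\ge V_i^k$ for every $k\in W$. Since $V_i$ is their average, equality holds.

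\textbf{Step 2: All net bids are zero.}
Net bids sum to zero. If they are not all zero, take $i\in W$, so that $B_i>0$. Let her replace each $b_i^j$ by $b_i^j+\varepsilon B_j$, with $\varepsilon>0$ small. This multiplies all net bids by $1-\varepsilon$ and lowers her total offer by $\varepsilon B_i$. Let her also add $\varepsilon B_i/2$ to one offer. She is now the sole winner and pays strictly less than before. She obtains more than $V_i^i=V_i$, a contradiction.

\textbf{Step 3: The payoff is an ordinal Shapley payoff.}
By Step 2, $W=R$ in every round reached in equilibrium, so the final order is uniformly distributed. By Step 1, a player's conditional expected payoff does not change in any round in which she bids. Once she is placed, her payoff is certain. Hence all paths give the same vector $y$.

In a round in which $i$ bids, the expected change in her balance is $-B_i/|R|=0$. Her final balance $\tau_i$ therefore has mean zero. Equation \eqref{eq:tau} holds on every path with the same $y$. Taking expectations gives $\phi_i(N,c_y)=0$.

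\textbf{Step 4: Construction of strategies.}
Fix an allocation with ordinal Shapley payoff $y^0$. Consider any sequence of winners and winning offers, with placed players $S$ and balances $\tau$. Say that $y$ \emph{fits} this sequence if $y_S$ lists the settled payoffs of $S$ and $\psi_j^S(y)=\tau_j$ for all $j\in R$. Attach $y^0$ to the empty sequence. After each round, keep the attached vector if it still fits. Otherwise attach a fitting vector supplied by Lemma~\ref{lem:exist}.

When the attached vector is $y$, prescribe
\[
b_i^j=\psi_j^{S\cup\{i\}}(y)-\tau_j .
\]
The two identities in \eqref{eq:psi} give, respectively,
\begin{equation}\label{eq:sums}
\sum_{j\in R\setminus\{i\}}b_i^j=\tau_i-\mu_i^S(y),\qquad
\sum_{j\in R\setminus\{i\}}b_j^i=\tau_i-\mu_i^S(y).
\end{equation}
If $i$ wins with these offers, her balance becomes $\mu_i^S(y)$, and that of each other $j\in R$ becomes $\psi_j^{S\cup\{i\}}(y)$. So the offers are admissible by Lemma~\ref{lem:exist}, the winner's payoff is $y_i$, and $y$ still fits. When only $j$ is left, her balance is $\psi_j^{N\setminus\{j\}}(y)=\mu_j^{N\setminus\{j\}}(y)$, so her payoff is $y_j$.

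In the second stage, prescribe an SPE from Corollary~\ref{cor:tau}. Choose one that selects the given allocation whenever the attached vector is $y^0$.

\textbf{Step 5: No deviation is profitable.}
Start from any round, with attached vector $y$, and let $i\in R$ follow any strategy. As long as she loses, the winners pay their prescribed offers and $y$ remains attached. If she never wins, she obtains at most $y_i$. If she wins a round, her net bid is nonnegative. By \eqref{eq:sums}, she then pays at least $\tau_i-\mu_i^S(y)$, where $S$ and $\tau$ refer to that round. Her balance is at most $\mu_i^S(y)$, so her payoff is again at most $y_i$. The argument holds whatever the earlier losing offers were, and hence also when they are public.
\end{proof}

\subsection{Bidding from the First Position}

In FKNR's Bid-PA\&C, bids are public and $b_i^j$ is a payment that $i$ demands from $j$. The lowest net bidder wins, with ties broken uniformly. She collects her demands and takes the \emph{first} vacant position.

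\begin{prop}\label{prop:forward}
With three classical players, two alternatives and infinite budgets, Bid-PA\&C may have no pure SPE.
\end{prop}

\begin{proof}
Let $u_i(a_1,t)=t$ for all $i$, and
\[
u_1(a_2,t)=t+4,\qquad u_2(a_2,t)=t,\qquad u_3(a_2,t)=(t-4)/3 .
\]
Suppose that an SPE exists.

\textbf{Step 1: The second round.}
Let $j$ and $k$ remain, with balances $\tau_j$ and $\tau_k$. In either order, $c_y(\{j,k\})=\tau_j+\tau_k$. A larger winning demand lowers the loser's payoff, and so raises the winner's. The two demands are therefore equal. Each player can then obtain either position at an arbitrarily small cost, so both orders give the same payoffs. By \eqref{eq:tau},
\begin{equation}\label{eq:two}
c_y(\{j\})-c_y(\{k\})=\tau_j-\tau_k,\qquad c_y(\{j,k\})=\tau_j+\tau_k .
\end{equation}
The first equation makes $y_k$ strictly increasing in $y_j$, and the second makes it strictly decreasing. So the solution is unique. The equation $c_y(N)=0$ then fixes the first mover's payoff.

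\textbf{Step 2: The first round.}
We have $c_y(S\cup\{2\})=c_y(S)+y_2$ for $2\notin S$. For $k=2$, \eqref{eq:two} thus gives $y_2=\tau_2$ and $y_j=\max_au_j(a,\tau_j)$. It follows that if player 2 or 3 wins the first round, her payoff is a continuous, strictly increasing function of her total demand. If player 1 wins, she obtains
\begin{equation}\label{eq:g}
b_1^2+\max\{-y_3,-3y_3\},\qquad\text{where } y_3=\max\{-b_1^3,\,(-b_1^3-4)/3\}.
\end{equation}
Continuation payoffs do not depend on losing bids, so Step 1 of Theorem~\ref{thm:bid} applies, with the directions of the changes reversed. If some net bid is nonzero, the deviation in Step 2 of that proof lets any potential winner become the sole winner with a larger total demand. This rules out players 2 and 3. Player 1 is then the sole winner, and she gains by raising $b_1^2$ slightly. Hence all net bids vanish. As in Step 3 of that proof, every path gives the same $y$, and $\phi(N,c_y)=0$.

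\textbf{Step 3: A profitable deviation.}
The last equation says that $y_2=0$ and that $(y_1,y_3)$ solves \eqref{eq:two} with zero balances. Hence $y=(3,0,-1)$. These payoffs arise when player 1 wins, so $b_1^2=0$ and $b_1^3=1$. Let her demand $b_1^2=-5/2$ and $b_1^3=2$ instead. The net bids become $(-3/2,5/2,-1)$, so she wins. By \eqref{eq:g} she obtains $7/2>3$, a contradiction.
\end{proof}

\section{Exit Fees and Other TU-Game Solutions}\label{sec:fee}

Assume now that all players are classical with infinite budgets. In the \emph{Price-Exit-and-Choose} (PE\&C) mechanism, players announce prices in turn and the last one chooses, as before. Each $i\ge2$ either accepts, and pays $p_{i-1}(a)$ to player $i-1$, or opts out, and pays her the flat fee
\[
\theta_{n-i+1}\max_{a\in\A}p_{i-1}(a).
\]
Opting out affects no other payment, and the player still makes her own announcement or choice. The designer fixes the rates $\theta_1,\dots,\theta_{n-1}\in[0,1]$, which are indexed from the last position. Put $\theta_n=0$ and define, for $f\in\R^\A$,
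\[
\lambda_s=\frac{1-\theta_s}{1-\theta_s+m\theta_s},\qquad
\rho_s(f)=\lambda_s\min_af(a)+\frac{1-\lambda_s}{m}\sum_af(a).
\]
The associated game is $c_y^\theta(S)=\rho_{|S|}\bigl(\sum_{i\in S}e_i(\cdot,y_i)\bigr)$, with $c_y^\theta(\varnothing)=0$.

For the quasi-linear case, let $\Avg_i=\frac1m\sum_au_i(a)$. FKNR's game $\tilde v$ equals $v$, except that $\tilde v(\{i\})=\Avg_i$. Its CIS value \citep{DF} is
\[
\CIS_i(\tilde v)=\Avg_i+\frac1n\Bigl(v(N)-\sum_j\Avg_j\Bigr).
\]
The consensus value of a game is the average of its Shapley and CIS values \citep{JBR}.

\begin{thm}\label{thm:fee}
The following hold for any $n\ge2$ and any rates.
\begin{enumerate}[label=\roman*)]
\item Corollary~\ref{cor:tau} holds for PE\&C with $c_y^\theta$ in place of $c_y$. An SPE exists, and every SPE outcome is efficient.
\item The equation $\phi(N,c_y^\theta)=0$ has a solution. If PE\&C follows the reverse auction, Theorem~\ref{thm:bid} holds with its solutions in place of the ordinal Shapley payoffs.
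\item In the quasi-linear case, if $\lambda_1=\dots=\lambda_{n-1}=\lambda$, the payoff in (ii) is
\[
\lambda\,\phi(N,v)+(1-\lambda)\,\CIS(\tilde v).
\]
Every $\lambda\in[0,1]$ arises from some common rate. If instead $\theta_1=1$ and $\theta_s=1/(m+1)$ for $1<s<n$, the payoff is the consensus value of $\tilde v$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: The subsidies that prices can generate.}
Fix a position, with rate $\theta$ and functional $\rho$. A player who faces $p$ and expects $a$ can obtain from her predecessor the net amount
\[
f_p(a)=\max\{-p(a),-\theta M\},\qquad M=\max_{a'}p(a')\ge0 .
\]
We show that $\rho(f_p)\ge0$ for every $p\in P$, and that every $f$ with $\rho(f)=0$ equals some $f_p$.

Note that $\rho(f)$ is a positive multiple of $(1-\theta)\min f+\theta\sum_af(a)$. The first assertion holds because $\min f_p=-\theta M$ and $\sum_af_p(a)\ge(1-\theta)M$. For the second, let $\rho(f)=0$ and $K=\sum_af(a)$, so that $K\ge0$. Obtain $p\in P$ from $-f$ by adding $K$ at one minimizer of $f$. Then $M=K-\min f$ and $\theta M=-\min f$, whence $f_p=f$.

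\textbf{Step 2: Equilibrium payoffs.}
Absorb the balances into the utilities and label the players by position. Define $y_n,\dots,y_1$ by $\rho_{n-i+1}(D_i)=0$, where now $D_i=\sum_{j\ge i}e_j(\cdot,y_j)$. The left-hand side is a continuous increasing bijection of $y_i\in\R$. This gives the uniqueness and the dependence on balances asserted in (i).

Put $U_i(a,f)=u_i(a,f(a)-D_{i+1}(a))$, with $f=0$ for player 1. The difference $U_i(a,f)-y_i$ has the sign of $f(a)-D_i(a)$. By Step 1, $f_p$ cannot lie strictly below $D_i$ everywhere. Hence $\max_aU_i(a,f_p)\ge y_i$ for every $p$.

We claim that in any SPE, a player $i$ who faces $f=f_{p_{i-1}}$ obtains $\max_aU_i(a,f)$, and that the chosen alternative attains this maximum. This is clear for $i=n$. Suppose that it holds for all $j>i$. These players obtain at least $y_j$, so $i$ obtains at most $U_i(a,f)$ if $a$ is chosen. For the reverse bound, fix $\hat a$ and $\varepsilon>0$. Choose $\kappa\in[0,\varepsilon]$ such that
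\[
f'=D_{i+1}+\varepsilon\mathbf 1_{\hat a}-\kappa
\]
satisfies $\rho_{n-i}(f')=0$. By Step 1, player $i$ can offer $f'$. The difference $f'-D_{i+1}$ is $\varepsilon-\kappa\ge0$ at $\hat a$ and $-\kappa\le0$ elsewhere, and these numbers are not both zero. So $\hat a$ uniquely maximizes $U_{i+1}(\cdot,f')$, and it is chosen. Player $i$ can collect $f(\hat a)$, and she pays at most $D_{i+1}(\hat a)+\varepsilon$. Letting $\varepsilon\downarrow0$ proves the claim.

Thus each $i$ obtains at least $y_i$. Since $\min D_1=\rho_n(D_1)=0$, the payoff vector is exactly $y$ and the outcome is efficient.

\textbf{Step 3: Existence of equilibria.}
Take any $a^*$ with $D_1(a^*)=0$, and define targets from the functions $U_i$ as in Claim 2 of Theorem~\ref{thm:PAC}. Each player accepts or opts out, whichever is cheaper at her target. Player $i<n$ announces a $p$ with $f_p=D_{i+1}$, and player $n$ picks her target. Such an announcement makes $U_{i+1}(\cdot,f_p)$ constant, so the target is kept. At every history, the mover therefore obtains $\max_aU_i(a,f)\ge y_i$. The upper bound in Step 2 shows that no deviation pays. This SPE selects $a^*$, which completes (i).

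\textbf{Step 4: The auction.}
With infinite budgets, the proof of Theorem~\ref{thm:bid} uses only Corollary~\ref{cor:tau}, the identities \eqref{eq:psi}, and the solvability of $\psi_j^S(y)=\tau_j$ for $j\in R$. It remains to prove solvability when $\psi$ is computed from $c_y^\theta$.

Fix $y_S$ and $\tau$. For $\sigma\in[0,1]$ and $j\in R$, replace $e_j$ by $e_j^\sigma(a,y_j)=(1-\sigma)e_j(a,y_j)+\sigma y_j$. Write $c$ for the resulting game, and let $G^\sigma(y_R)=(\psi_j^S-\tau_j)_{j\in R}$. Each $\rho_s$ commutes with the addition of constants, so $G^1$ is the identity plus a constant. By homotopy invariance of the Brouwer degree, $G^0$ has a zero provided that the zeros of $G^\sigma$ are bounded uniformly in $\sigma$.

Let $r=|R|$. For distinct $i,j\in R$, the Shapley formula gives
\[
\psi_i^S-\psi_j^S=\sum_{T\subseteq R\setminus\{i,j\}}\frac{|T|!\,(r-|T|-2)!}{(r-1)!}\bigl(c(S\cup T\cup\{i\})-c(S\cup T\cup\{j\})\bigr).
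\]
The weights sum to one, and the two coalitions in each difference have the same size. At a zero of $G^\sigma$, therefore,
\[
\tau_i-\tau_j\ge\min_a\bigl(e_i^\sigma(a,y_i)-e_j^\sigma(a,y_j)\bigr).
\]
Also, $e_j^\sigma(a,y_j)\to\pm\infty$ as $y_j\to\pm\infty$, uniformly in $a$ and $\sigma$. An unbounded sequence of zeros would thus have a subsequence along which all coordinates tend to $+\infty$, or all tend to $-\infty$. Either case contradicts $c(N)-c(S)=\tau(R)$. This proves (ii).

\textbf{Step 5: The quasi-linear case.}
Here $c_y^\theta(S)=y(S)-v^\theta(S)$, where
\[
v^\theta(S)=\lambda_{|S|}v(S)+(1-\lambda_{|S|})\sum_{i\in S}\Avg_i .
\]
So the payoff in (ii) is $\phi(N,v^\theta)$. Let $z(N)=v(N)$, and $z(S)=\sum_{i\in S}\Avg_i$ for $S\ne N$. Then $\phi(N,z)=\CIS(\tilde v)$. The two choices of rates in (iii) give $v^\theta=\lambda v+(1-\lambda)z$ and $v^\theta=\frac12(\tilde v+z)$. Linearity of $\phi$ gives both formulas. Finally, $\lambda_s$ decreases continuously from $1$ to $0$ as $\theta_s$ goes from $0$ to $1$.
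\end{proof}

With zero rates, PE\&C has the same outcomes as PA\&C. It is thus the fee that moves the solution, and not the fact that opting out is individual. With all rates equal to one, $f_p=-p$, and the proof is unchanged if opting out is prohibited. Hence P\&C, too, is efficient for any number of players and arbitrary wealth effects.

\section{Conclusion}\label{sec:conclusion}

In sequential pricing, each player's payoff is determined by her own position and by those who follow her, and the first mover keeps the remainder. This structure delivers efficiency without quasi-linearity. It also explains why positions should be sold from the back: a winner's payments then go only to players whose wealth is irrelevant to her.

Two questions remain. Sealed losing offers are used to exclude unwanted equilibria in Theorem~\ref{thm:bid}, though not to construct the desired ones. We have not determined whether public offers can support additional outcomes. Our analysis is also confined to pure strategies. With wealth effects, mixed equilibria of the auction may depend on attitudes toward risk, and they would need a separate treatment.

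\end{document}
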